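\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Optimal Length of Experiments for Long-Term Effects\\ in Personalized Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online platforms use short experiments to judge changes whose effects keep evolving as users learn and as the system adapts to them. We determine how long such an experiment has to be. In our model, a user has observed features and an unobserved preference state with $d$ values, and the personalization algorithm is any known function of the user's entire history. With $n$ users, the shortest experiment that estimates the effects at horizon $H$ to a fixed accuracy has length $\max\{1,Hn^{-1/(4d-3)}\}$, up to logarithmic factors. This length is attained by a new design, CCD-Splice, which serves real users pieces of the system's simulated future. It needs no surrogate, no assumed learning curve, and no mixing or observability condition, and its guarantee depends on the item catalog only through the complexity of the class of user models. The matching lower bound holds for every adaptive design. CCD-Splice runs in successive waves, and we prove that this cannot be avoided.
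\end{abstract}

\section{Introduction}\label{sec:intro}

A change to an online platform is usually tested for a few weeks and then kept for years. Its effect need not stay where the test left it. Users revise their habits in response to what they are shown, the recommendation algorithm revises what it shows in response to those habits, and each adjustment feeds the other. A platform that cares about the eventual outcome must either wait for this process to play out or forecast it, and waiting is expensive.

\citet{hohnhold} forecast by fitting an exponential curve to the user learning effect measured in a Cookie-Cookie-Day (CCD) experiment. \citet{munro} showed that personalization contaminates this measurement, and proposed designs, including CCD-Switch, that separate the two channels while the experiment runs. To see past its end they assume a parametric curve for each channel. They close by asking for the optimal length of an experiment when longer ones are costly. An assumed curve is hard to defend in a personalized system. After a year of history, an algorithm may make recommendations that it never makes in the first month.

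The goal of this paper is to answer the question about length without assuming a curve. We restrict the user instead. Beyond what the platform observes, a user's preferences are described by a hidden state with $d$ values, which may change in response to everything the user sees and does. We place no restriction on the algorithm's memory or on the speed of learning. Our main result is that an experiment of length $T$ can forecast horizon $H$ to a fixed accuracy when the number of users reaches
\[
n\approx (H/T)^{4d-3},
\]
and not before. The two sides match up to a power of the logarithm of the size of the model class, and the upper bound applies once $T$ exceeds a constant multiple of that logarithm. Doubling the length of an experiment is therefore worth $2^{4d-3}$ times as many users.

The design that attains this bound uses the fact that a platform can overwrite the history its algorithm sees. We simulate the system up to horizon $H$, cut the simulated future into blocks, and serve each real user $2d-1$ randomly chosen blocks in a row. We prove that two user models which respond alike to these short splices also respond alike to any long sequence of typical blocks. There is a circularity, because which blocks are typical depends on the unknown user model. We break it by running the experiment in waves. Each wave either rules out half of the remaining models or certifies the forecast.

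The paper proceeds as follows. Section~\ref{sec:model} defines the model and the effects. Section~\ref{sec:design} presents the design and its guarantee. Section~\ref{sec:length} gives the lower bounds and the optimal length, and Section~\ref{sec:discussion} concludes. All proofs are in the appendix.

\subsection{Literature Review}

Forecasting long-term effects remains a central difficulty in online experimentation; see \citet{sigerson} for a recent account. Surrogate methods \citep{athey,imbens} rely on additional data in which long-term outcomes are observed. \citet{tran} avoid this by assuming that the observed state is Markov and is covered by the experiment, and their simulations show that a hidden state can cause severe bias. \citet{huwager} allow a hidden state, but use long trajectories and a mixing condition. We are not aware of an earlier matching pair of bounds relating length, sample size and horizon in a personalized system with hidden user dynamics.

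Our user model is a partially observed Markov decision process. Many guarantees for such processes assume that observations reveal the hidden state \citep{liu}. The closest work without that assumption is by \citet{kwon22} and \citet{kwon24}, where the hidden variable is fixed throughout an episode, so that there is no unobserved learning. \citet{kwon22} learn latent bandits from moments of order $2d-1$. \citet{kwon24} explore with policies assembled from segments of other policies, a precursor of our splices, but their episodes last the full horizon. The number $2d-1$ goes back to \citet{paz}, who showed that two probabilistic automata with $d$ states are equivalent if they agree on words of at most that length.

Several of our tools have known sources. Comparing two norms to control matrix products is due to \citet{bochi}. A uniform $t^{D-1}$ bound for products of $t$ matrices of dimension $D$ was conjectured by \citet{epperlein} and recently proved by \citet{colbrook}. Our Lemma~\ref{lem:norm} is in the same spirit. We prove it in full, since we need a version that sums over random outputs and saves part of one factor. The waves adapt the halving algorithm \citep{littlestone}, with likelihood-based elimination as in \citet{liu}. The lower bounds use moment matching \citep{heinrich} and pointer chasing \citep{nisan}.

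\section{Defining Long-Term Effects with Unobserved Preferences}\label{sec:model}

We adapt the notation of \citet{munro} and drop the user index. A user has observed features $Z$, which can include the whole pre-experiment history. In period $t=1,2,\ldots$ the platform serves a system state $S_t\in\mathcal S$, the user takes an action $X_t\in\mathcal X$, and the outcome is $Y_t=f(X_t)\in[0,1]$. The sets of features, system states and actions are finite, but may be of any size. The distribution of $Z$ is known.

\begin{assumption}\label{as:state}\textbf{Finite Preference State.}
Users are independent and, with time counted from enrollment, follow a common model $\theta$. Each has an unobserved state $U_t\in\{1,\ldots,d\}$, with $U_1\sim\mu_\theta(\cdot\mid Z)$. Given everything up to and including $S_t$, the pair $(X_t,U_{t+1})$ has law $g_\theta(\cdot\mid U_t,S_t,Z)$, the same in every period. The true model $\theta^*$ belongs to a known finite class $\Theta$.
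\end{assumption}

An exponential learning curve arises with $d=2$, when each exposure moves a user from a naive state to a learned state with a fixed probability. Larger $d$ allows unobserved types, stages of learning, forgetting and churn. All rates can depend on $Z$ and on what is served. The states may be almost impossible to tell apart. Corollary~\ref{cor:length} removes the finiteness of $\Theta$ by discretization.

A \emph{serving rule} $\pi$ specifies the law of $S_t$ given $Z$ and the history $(S_r,X_r)_{r<t}$. We write $P^\pi_\theta$ for the resulting law of the features and history. A \emph{system} consists of the outcome function $f$ and a known, possibly randomized, algorithm that chooses $S_t$ from the treatment $W_t\in\{0,1\}$, the features and a history. At horizon $H$ a system defines four cohorts.
\begin{enumerate}
\item $CC$ is in control throughout, and $CT$ is treated throughout.
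\item $CDT$ is in control before period $H$ and is treated in period $H$.
\item $CS$ is treated throughout, but is personalized from the history of a \emph{donor}, an independent $CC$ user with the same features.
\end{enumerate}
Let $y^{G}$ be the mean of $Y_H$ in cohort $G$. The total, direct, user learning and personalization effects are
\[
\tau^{TOTAL}_H=y^{CT}-y^{CC},\quad \tau^S_H=y^{CDT}-y^{CC},\quad
\tau^U_H=y^{CS}-y^{CDT},\quad \tau^P_H=y^{CT}-y^{CS}.
\]
The first two are the population versions of the estimands of \citet{munro}. The last two are what their CCD-Switch design would measure if it ran for $H$ periods with exact matching on $Z$. These can differ from the individual-level mediated effects by the matching bias described in that paper, which we do not address.

\begin{definition}\label{def:exp}\textbf{Experiment.}
An experiment of length $T$ with $n$ users runs for $T$ calendar periods. It enrolls at most $n$ users, at times of its choosing, and selects each system state as a possibly randomized function of all data collected so far. It has $r$ \emph{waves} if the users form $r$ successive groups, of prespecified sizes and durations, and no user's system states depend on data from other users in the same group.
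\end{definition}

\subsection{Example of a long-term effect that existing designs miss}

Suppose that a streaming service tests an annotation on award-winning movies. Its algorithm starts recommending festival films once a user has watched more than $T$ annotated movies, and a user watches at most one movie per period. In $T$ periods, no design that personalizes from one real user's history ever recommends a festival film. This includes the A/B test, CCD and CCD-Switch. Users who love these films and users who quit on seeing them produce the same data at every sample size. To learn the long-term effect, the experiment has to bring the algorithm's later behavior forward in time.

\section{Experimental Design}\label{sec:design}

Fix a serving rule $\pi$ and a block length $b$. Any history defines a \emph{block}: the rule that $\pi$ would follow during the next $b$ periods after that history. To serve the block to a real user, the platform gives $\pi$ that history in place of the user's own, and then appends the user's real activity for $b$ periods. The block's \emph{output} is the list of these $b$ system states and actions. Personalization thus continues to react to the user within a block. We extend $\pi$ arbitrarily beyond period $H$.

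\begin{definition}\label{def:splice}\textbf{CCD-Splice Experiment.}
Given a target accuracy $\varepsilon$, set
\[
R=\lfloor\log_2|\Theta|\rfloor+1,\quad b=\Big\lfloor\frac{T}{4R(2d-1)}\Big\rfloor,\quad
m=\Big\lfloor\frac n{4R}\Big\rfloor,\quad I=\Big\lceil\frac Hb\Big\rceil,\quad \beta=\log\frac{8R|\Theta|}{\varepsilon}.
\]
A \emph{run} for the rule $\pi$ starts from $V=\Theta$ and repeats the following wave.
\begin{enumerate}
\item Enroll $m$ new users.
\item For each user, draw $2d-1$ blocks independently. To draw a block, pick $\theta$ uniformly from $V$ and $j$ uniformly from $\{0,\ldots,I-1\}$. Then simulate $jb$ periods of history under $\theta$ and $\pi$, using that user's features.
\item Serve each user's blocks one after another and record their outputs.
\item Let $V'$ contain the models in $V$ whose likelihood for this wave's outputs is at least $e^{-\beta}$ times the largest such likelihood in $V$.
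\item If $|V'|\le|V|/2$, replace $V$ by $V'$ and start another wave. Otherwise stop and report any $\hat\theta\in V'$.
\end{enumerate}
Carry out four runs, for the rules of $CC$, $CT$, $CDT$ and $CS$ in that order. In the last rule, donors are simulated from the model reported by the first run. Estimate each $y^G$ by the mean of $Y_H$ under the rule and the reported model of its run.
\end{definition}

A run has at most $R$ waves, so the design uses at most $n$ users and $T$ periods.

\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $d$, with the following property. Let Assumption~\ref{as:state} hold, let $0<\varepsilon\le1/2$, and put $L=\log(2|\Theta|/\varepsilon)$. Suppose that
\[
CL\le T\le H\qquad\text{and}\qquad n\ge C\Big(\frac L\varepsilon\Big)^{4d-1}\Big(\frac HT\Big)^{4d-3}.
\]
Then, for every system, with probability at least $1-\varepsilon$ CCD-Splice estimates all four effects at horizon $H$ to within $\varepsilon$.
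\end{theorem}

The horizon enters the sample size only through the ratio $H/T$. The numbers of features, system states and actions enter only through $L$, so the theorem applies to catalogs far too large to explore at random. The proof controls the whole $H$-period law of each cohort in total variation. The same forecasts therefore cover retention, average engagement and every other bounded summary of a history.

\subsection{Extrapolation from spliced blocks}

Theorem~\ref{thm:upper} rests on an inequality that converts agreement on short splices into agreement over long periods. Write $\Hel^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2$ for the squared Hellinger distance.

\begin{proposition}\label{prop:key}
Fix the user's features, two models with $d$ states, and a distribution $\nu$ with full support on a finite set $\Sigma$ of blocks. Serve $2d-1$ blocks drawn independently from $\nu$, and record the blocks and their outputs. Suppose that the Hellinger distance between the two laws of this record is at most $h$, where $h>0$.

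Then there is a cost $\ell:\Sigma\to[0,\infty)$ with $\sum_\sigma\nu(\sigma)\ell(\sigma)\le C$ such that the following holds for every $\Lambda\ge1$. Serve blocks from $\Sigma$, choosing each as a function of the earlier outputs, up to a bounded stopping time at which the total cost of the blocks served is at most $\Lambda$. The two laws of the stopped record are within $C\Lambda^{2d-3/2}h$ in total variation. The constant $C$ depends only on $d$.
\end{proposition}

The difference between the two models is a vector in dimension $2d$. A discrepancy can pass through at most $2d-1$ successive stages of amplification, each worth a factor $\Lambda$. One of these stages is only the accumulation of statistical evidence, and is worth $\sqrt\Lambda$. This gives the exponent $2d-3/2$, and doubling it gives the exponent $4d-3$ in the sample size.

If $\nu$ is the distribution of blocks that the system really uses, then $I$ blocks have expected cost $O(I)$ and the proposition applies with $\Lambda$ of order $I/\varepsilon$. The design can only sample from a simulated distribution. The proof of Theorem~\ref{thm:upper} shows that when most models survive a wave, they also track the truth for as long as the simulation covers it. The simulation is built from those same models, so it covers the truth all the way to the horizon.

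\section{The Optimal Length of an Experiment}\label{sec:length}

No design can improve on the exponent in Theorem~\ref{thm:upper}, even for a very simple algorithm.

\begin{theorem}\label{thm:lower}
There is a system with two system states, two actions and no features, and for each $d$ a constant $c>0$, such that the following holds. For all $n$, $T$ and $H\ge\max\{T,2d-1\}$ there are two models with $d$ states such that every experiment and estimator, under one of the two, misses $\tau^{TOTAL}_H$ by at least
\[
c\,\min\Big\{1,\ \frac{(H/T)^{2d-3/2}}{\sqrt n}\Big\}
\]
with probability at least $1/4$. If $T\le2d-2$, the same holds with error $c$ for every $n$.
\end{theorem}

The total effect is the sum of the other three, so their joint estimation is at least as hard. For classes of bounded size and small fixed $\varepsilon$, the sample sizes in Theorems~\ref{thm:upper} and~\ref{thm:lower} agree up to a constant. When the user's dynamics are completely unknown, the gap is logarithmic.

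\begin{corollary}\label{cor:length}
Suppose there are no features, and fix $\mathcal S$ and $\mathcal X$ with at least two elements each. Let $T^*(n,H)$ be the smallest length at which, for every system, some experiment with $n$ users estimates all four effects to within $\varepsilon$ with probability at least $1-\varepsilon$, uniformly over all models with $d$ states. For each sufficiently small $\varepsilon$ there is $C=C(d,|\mathcal S|,|\mathcal X|,\varepsilon)$ such that, for $n\ge C$ and $H\ge2d-1$,
\[
\max\big\{2d-1,\ Hn^{-1/(4d-3)}\big\}\ \le\ T^*(n,H)\ \le\ C\log^3(2nH)\,\max\big\{1,\ Hn^{-1/(4d-3)}\big\}.
\]
\end{corollary}

With two preference states, the optimal length is $Hn^{-1/5}$ up to logarithms, until it reaches its floor. The corollary also prices time against users. Suppose a user costs $c_1$ and a period costs $c_2$. Balancing $c_1(H/T)^{4d-3}$ against $c_2T$ shows that, up to logarithms, the cheapest experiment has length $(c_1H^{4d-3}/c_2)^{1/(4d-2)}$ whenever this lies between $1$ and $H$.

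\subsection{Why the design needs waves}

CCD-Splice uses up to order $\log|\Theta|$ waves and needs at least that many periods. Both requirements are necessary, up to factors logarithmic in $n$ and $H$.

\begin{theorem}\label{thm:waves}
Let $T\le H$ and let $J$ be an integer with $1\le J\le H/4$. There are a system and a class $\Theta$ with $d=1$ and $\log|\Theta|=O(J\log(2nH))$ for which the following experiments fail:
\begin{enumerate}
\item[(a)] every experiment of length $T\le J$;
\item[(b)] every experiment of length $T\le H/50$ with at most $J/(2\log_2(20n))$ waves.
\end{enumerate}
Here failure means that every estimator, under some model in $\Theta$, misses $\tau^{TOTAL}_H$ by at least $3/8$ with probability at least $2/5$.
\end{theorem}

At $T=H/50$, a single-wave design therefore needs a number of users exponential in $J$. By Theorem~\ref{thm:upper}, CCD-Splice needs a number polynomial in $J$ and $\log H$, provided that $T\ge CL$. The reason is that a personalized system can lead a user along a path that no one knows in advance. Many users can discover the path faster than one, but only if the experiment pools their discoveries as it goes.

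\section{Discussion}\label{sec:discussion}

When unobserved preferences have finitely many states, a large sample can substitute for a long experiment, whatever the personalization algorithm does later on. We have found the exact exponent governing that substitution. It grows linearly in $d$, so a short experiment cannot see far ahead without some limit on the complexity of user behavior.

Our bounds are sharp in $H/T$, but we do not claim that the powers of $1/\varepsilon$ and $L$ in Theorem~\ref{thm:upper} are optimal. The constants grow quickly with $d$, and the design as stated enumerates $\Theta$. The model also excludes calendar-time drift and algorithms that are retrained on other users' data. Relaxing these restrictions, and implementing the waves efficiently, are natural next steps.

\begin{thebibliography}{99}\small
\bibitem[Athey et~al.(2019)]{athey} S.~Athey, R.~Chetty, G.~Imbens and H.~Kang. The surrogate index: Combining short-term proxies to estimate long-term treatment effects more rapidly and precisely. NBER Working Paper 26463, 2019.
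\bibitem[Bochi(2003)]{bochi} J.~Bochi. Inequalities for numerical invariants of sets of matrices. \emph{Linear Algebra and its Applications} 368, 2003.
\bibitem[Colbrook and Stepaniants(2026)]{colbrook} M.~J. Colbrook and G.~Stepaniants. Numerical linear algebra, explained: Twenty problem resolutions. arXiv:2611.40370, 2026.
\bibitem[Epperlein and Wirth(2023)]{epperlein} J.~Epperlein and F.~Wirth. The joint spectral radius is pointwise H\"older continuous. arXiv:2311.18633, 2023.
\bibitem[Heinrich and Kahn(2018)]{heinrich} P.~Heinrich and J.~Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Annals of Statistics} 46, 2018.
\bibitem[Hohnhold et~al.(2015)]{hohnhold} H.~Hohnhold, D.~O'Brien and D.~Tang. Focusing on the long-term: It's good for users and business. \emph{KDD}, 2015.
\bibitem[Hu and Wager(2023)]{huwager} Y.~Hu and S.~Wager. Off-policy evaluation in partially observed Markov decision processes under sequential ignorability. \emph{Annals of Statistics} 51, 2023.
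\bibitem[Imbens et~al.(2025)]{imbens} G.~Imbens, N.~Kallus, X.~Mao and Y.~Wang. Long-term causal inference under persistent confounding via data combination. \emph{Journal of the Royal Statistical Society B} 87, 2025.
\bibitem[Kwon et~al.(2022)]{kwon22} J.~Kwon, Y.~Efroni, C.~Caramanis and S.~Mannor. Tractable optimality in episodic latent MABs. arXiv:2210.03528, 2022.
\bibitem[Kwon et~al.(2024)]{kwon24} J.~Kwon, S.~Mannor, C.~Caramanis and Y.~Efroni. RL in latent MDPs is tractable: Online guarantees via off-policy evaluation. arXiv:2406.01389, 2024.
\bibitem[Littlestone(1988)]{littlestone} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning} 2, 1988.
\bibitem[Liu et~al.(2022)]{liu} Q.~Liu, A.~Chung, C.~Szepesv\'ari and C.~Jin. When is partially observable reinforcement learning not scary? \emph{COLT}, 2022.
\bibitem[Munro et~al.(2023)]{munro} E.~Munro, D.~Jones, J.~Brennan, R.~Nelet, V.~Mirrokni and J.~Pouget-Abadie. Causal estimation of user learning in personalized systems. arXiv:2306.00485, 2023.
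\bibitem[Nisan and Wigderson(1993)]{nisan} N.~Nisan and A.~Wigderson. Rounds in communication complexity revisited. \emph{SIAM Journal on Computing} 22, 1993.
\bibitem[Paz(1971)]{paz} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.
\bibitem[Sigerson et~al.(2026)]{sigerson} L.~Sigerson, T.~Cunningham, W.~Chou, et~al. Evaluating for the long term: Learnings from industry. arXiv:2608.08043, 2026.
\bibitem[Tran et~al.(2024)]{tran} A.~Tran, A.~Bibaut and N.~Kallus. Inferring the long-term causal effects of long-term treatments from short-term experiments. \emph{ICML}, 2024.
\end{thebibliography}

\appendix
\section{Proofs}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line. We set $0/0=0$. Since $(\sqrt x+\sqrt y)^2\le2(x+y)$,
\begin{equation}\label{eq:tri}
\sum\frac{(P-P')^2}{P+P'}\le2\,\Hel^2(P,P').
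\end{equation}
We use two classical facts about a norm $N$ on $\mathbb R^D$. By John's theorem, some Euclidean norm satisfies $|v|\le N(v)\le\sqrt D|v|$ for all $v$. By Auerbach's lemma, there is a basis of vectors of $N$-norm one in which every coordinate of every $v$ has absolute value at most $N(v)$.

\subsection*{A comparison of norms}

Vectors are rows. A finite family $(M_a)$ of $D\times D$ matrices acts on seminorms by
\[
(\Phi N)(v)=\sum_aN(vM_a).
\]
This action is additive, positively homogeneous and monotone in $N$. For a norm $N$, let $\|\Phi\|_N$ be the smallest $\lambda$ with $\Phi N\le\lambda N$.

\begin{lemma}\label{lem:norm}
Let $D\ge2$ and $G,K\ge1$. Let $N\le N_*$ be norms on $\mathbb R^D$ such that $N_*\le KN$ on some two-dimensional subspace. Then there is a norm $\tilde N$ with $N\le\tilde N\le D^3KG^{D-2}N$ such that, simultaneously for all $\Phi$,
\[
\|\Phi\|_{\tilde N}\le\|\Phi\|_{N_*}+\frac{2D^2}{G}\|\Phi\|_N .
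\]
\end{lemma}

\begin{proof}
Apply John's theorem to both norms and diagonalize the two inner products simultaneously. This gives coordinates and numbers $0<\gamma_1\le\cdots\le\gamma_D$ such that
\[
|v|\le N(v)\le\sqrt D|v|,\qquad |v|_\gamma\le N_*(v)\le\sqrt D|v|_\gamma,
\]
where $|v|^2=\sum v_i^2$ and $|v|_\gamma^2=\sum\gamma_i^2v_i^2$. From $N\le N_*$ we get $\gamma_1\ge D^{-1/2}$. The two-dimensional subspace contains a nonzero $v$ with $v_1=0$, and for it $\gamma_2|v|\le N_*(v)\le K\sqrt D|v|$. Hence $\gamma_2/\gamma_1\le DK$.

We shrink the large gaps between the $\gamma_i$. Put
\[
\tilde\gamma_1=1,\qquad \tilde\gamma_{i+1}=\tilde\gamma_i\min\{G,\gamma_{i+1}/\gamma_i\},\qquad \omega_i=\tilde\gamma_i/\gamma_i ,
\]
so that $\tilde\gamma_D\le DKG^{D-2}$. Let $\mathcal K$ consist of $D$ and all $k<D$ with $\gamma_{k+1}>G\gamma_k$. Then $\omega_i=\omega_k$, where $k$ is the smallest element of $\mathcal K$ with $k\ge i$.

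Let $v_{\le k}$ and $v_{>k}$ denote the coordinate projections, and let $n_k(v)$ be the $N_*$-distance from $v$ to the subspace $\{z:z_{\le k}=0\}$. Then $n_k\le N_*$, $n_D=N_*$, and
\[
|v_{\le k}|_\gamma\le n_k(v)\le\sqrt D\,\gamma_k|v| .
\]
The norm $N'=\sum_{k\in\mathcal K}\omega_kn_k$ therefore satisfies
\[
|v|\le|v|_{\tilde\gamma}\le N'(v)\le D^{3/2}\tilde\gamma_D|v| .
\]
So $\tilde N=\sqrt D\,N'$ lies between $N$ and $D^3KG^{D-2}N$.

Fix $k\in\mathcal K$ with $k<D$. Write $v=y+z$ with $z_{\le k}=0$ and $N_*(y)=n_k(v)$. Then
\[
\Phi n_k(v)\le\Phi N_*(y)+\sqrt D\,\gamma_k\,\Phi N(z)\le\|\Phi\|_{N_*}n_k(v)+D\gamma_k\|\Phi\|_N|z| .
\]
Since $z=v_{>k}-y_{>k}$, we have $|z|\le N'(v)/\tilde\gamma_{k+1}+n_k(v)/\gamma_{k+1}$. Thus
\[
\omega_k\gamma_k|z|\le\frac{\tilde\gamma_k}{\tilde\gamma_{k+1}}N'(v)+\frac{\gamma_k}{\gamma_{k+1}}\omega_kn_k(v)\le\frac2GN'(v).
\]
For $k=D$ we simply have $\Phi n_D\le\|\Phi\|_{N_*}n_D$. Multiplying these bounds by $\omega_k$ and summing over $\mathcal K$ proves the lemma.
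\end{proof}

\subsection*{Proof of Proposition \ref{prop:key} (Extrapolation)}

Put $D=2d$ and take the disjoint union of the state spaces of the two models. For a block $\sigma$ and an output $a$, let $M_{\sigma,a}(u,u')$ be the probability that a user who starts the block in state $u$ produces $a$ and ends in state $u'$. These matrices are nonnegative and $\sum_aM_{\sigma,a}$ is stochastic. Let $\alpha=(\mu,-\mu')$ join the two initial laws, and let $\one$ be the column of ones. If $M_w$ is the product of the matrices along a record $w$ of blocks and outputs, then $\alpha M_w\one$ is the difference between the probabilities that the two models give to those outputs.

Let $\Phi_\sigma$ be the action of $(M_{\sigma,a})_a$, and let $\Phi=\sum_\sigma\nu(\sigma)\Phi_\sigma$, which is the action of the family $(\nu(\sigma)M_{\sigma,a})_{\sigma,a}$. Define
\[
p_u(\sigma,a)=(M_{\sigma,a}\one)_u,\qquad
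\delta_\sigma=\max_{u,u'}\Hel\big(p_u(\sigma,\cdot),p_{u'}(\sigma,\cdot)\big),\qquad
\delta^2=\sum_\sigma\nu(\sigma)\delta_\sigma^2 .
\]
If $\delta=0$, all states have the same output law for each block. The two models then agree on every record and we can take $\ell=0$. Assume from now on that $\delta>0$.

\paragraph{Step 1: a nearly invariant norm.}
For $\kappa>0$ let $B_\kappa(v)=\big((v\one)^2+\kappa^2\|v\|_1^2\big)^{1/2}$. We claim that
\begin{equation}\label{eq:B}
\|\Phi_\sigma\|_{B_\kappa}\le1+\delta_\sigma^2/\kappa^2 .
\end{equation}
Take $\|v\|_1=1$ and write $v=xv^+-yv^-$, where $v^\pm$ are probability vectors, $x,y\ge0$ and $x+y=1$. Let $P^\pm_a=v^\pm M_{\sigma,a}\one$. Put $k_a=xP_a^+-yP_a^-$ and $r_a=xP_a^++yP_a^-$. Then $vM_{\sigma,a}\one=k_a$, $\|vM_{\sigma,a}\|_1\le r_a$ and $\sum r_a=1$. Jensen's inequality gives
\[
\Phi_\sigma B_\kappa(v)\le\sum_ar_a\big((k_a/r_a)^2+\kappa^2\big)^{1/2}\le\Big(\sum_ak_a^2/r_a+\kappa^2\Big)^{1/2}.
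\]
We have $k_a-(x-y)r_a=2xy(P^+_a-P^-_a)$, $r_a\ge\min(x,y)(P_a^++P_a^-)$ and $4x^2y^2\le\min(x,y)$. Therefore
\[
\sum_a\frac{k_a^2}{r_a}=(x-y)^2+4x^2y^2\sum_a\frac{(P_a^+-P_a^-)^2}{r_a}\le(v\one)^2+2\delta_\sigma^2,
\]
by \eqref{eq:tri} and the joint convexity of $\Hel^2$. So $\Phi_\sigma B_\kappa(v)\le(B_\kappa(v)^2+2\delta_\sigma^2)^{1/2}$, and \eqref{eq:B} follows because $B_\kappa(v)\ge\kappa$. Writing $B=B_\delta$, we obtain in particular $\|\Phi\|_B\le2$.

\paragraph{Step 2: a seminorm that the experiment controls.}
Let $\bar p=\sum_up_u$ and define
\[
Q(v)^2=\sum_{\sigma,a}\nu(\sigma)\frac{(vM_{\sigma,a}\one)^2}{\bar p(\sigma,a)} .
\]
Cauchy--Schwarz gives $|v\one|\le\sqrt D\,Q(v)$. For the standard basis vectors, $Q(e_u)\le1$, and $Q(e_u-e_{u'})\le\sqrt2\,\delta$ by \eqref{eq:tri}. Expanding $v=(v\one)e_1+\sum_uv_u(e_u-e_1)$ shows that $Q\le2B$.

For each $(\sigma,a)$, the largest and smallest of the $p_u(\sigma,a)$ satisfy
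\[
\big(\sqrt{p_{\max}}-\sqrt{p_{\min}}\big)^2\le\frac{(p_{\max}-p_{\min})^2}{p_{\max}}\le D\,\frac{(p_{\max}-p_{\min})^2}{\bar p}.
\]
Hence $\delta^2\le D\sum_{u<u'}Q(e_u-e_{u'})^2$, and some pair has $Q(e_u-e_{u'})\ge c\delta$. Let $E$ be the span of $e_u$ and $e_{u'}$ for this pair. For $v=xe_u+ye_{u'}$ we have $x(e_u-e_{u'})=v-(v\one)e_{u'}$. So $c\delta|x|\le Q(v)+|v\one|\le CQ(v)$, and likewise for $y$. Thus
\begin{equation}\label{eq:plane}
B\le CQ\quad\text{on }E .
\end{equation}

Next we show that
\begin{equation}\label{eq:short}
\Phi^jQ(\alpha)\le2h\qquad(0\le j\le D-2).
\end{equation}
Let $\Delta$ and $\Pi$ be the difference and the sum of the two laws of the spliced record, and use the same symbols for their marginals on initial segments. For a record $w$ of $j$ blocks, let $\nu(w)$ be the product of the $\nu$-probabilities of its blocks. Since $\Pi(w,\sigma,a)\le\Pi(w)\nu(\sigma)\bar p(\sigma,a)$,
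\[
\nu(w)^2Q(\alpha M_w)^2=\sum_{\sigma,a}\frac{\Delta(w,\sigma,a)^2}{\nu(\sigma)\bar p(\sigma,a)}
\le\Pi(w)\sum_{\sigma,a}\frac{\Delta(w,\sigma,a)^2}{\Pi(w,\sigma,a)} .
\]
Take square roots, sum over $w$, and apply Cauchy--Schwarz, $\sum_w\Pi(w)=2$ and \eqref{eq:tri}. This bounds $\Phi^jQ(\alpha)$ by twice the Hellinger distance on the first $j+1\le D-1$ blocks, which is at most $2h$.

\paragraph{Step 3: a norm in which $\alpha$ is small and the average block is bounded.}
Let $N_0=Q+\min(h,1)B$, a norm with $N_0\le3B$. For $0<\rho\le1/4$ set
\[
N=\sum_{j\ge0}\rho^j\Phi^jN_0 .
\]
Then $Q\le N\le6B$ and $\|\Phi\|_N\le1/\rho$. Apply Lemma~\ref{lem:norm} with $N_*=6B$ and $G=1/\rho$. By \eqref{eq:plane} we can take $K=C$, independently of $\rho$. The resulting norm has $\|\Phi\|_{\tilde N}\le2+2D^2$, so
\[
\Phi^{D-1}N\le(2+2D^2)^{D-1}\tilde N\le C\rho^{-(D-2)}N .
\]
Now fix $\rho$, depending only on $d$, so small that $\rho^{D-1}\Phi^{D-1}N\le N/2$. The identity
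\[
N=\sum_{j=0}^{D-2}\rho^j\Phi^jN_0+\rho^{D-1}\Phi^{D-1}N
\]
then gives $N\le2\sum_{j=0}^{D-2}\Phi^jN_0$. By \eqref{eq:short} and $\Phi^jB(\alpha)\le2^jB(\alpha)\le C$, we conclude that $N(\alpha)\le Ch$.

\paragraph{Step 4: the cost and the long record.}
Define
\[
\ell(\sigma)=\|\Phi_\sigma\|_N+\delta_\sigma^2/\delta^2 .
\]
If $v^1,\ldots,v^D$ is an Auerbach basis for $N$, then $\|\Phi_\sigma\|_N\le\sum_i\Phi_\sigma N(v^i)$. Averaging over $\sigma$ gives $\sum_\sigma\nu(\sigma)\ell(\sigma)\le D/\rho+1\le C$.

Given $\Lambda\ge1$, apply Lemma~\ref{lem:norm} again, now with $N_*=6B_{\delta\sqrt\Lambda}$ and $G=\Lambda$. Since $B\le B_{\delta\sqrt\Lambda}\le\sqrt\Lambda B$, we have $N\le N_*$, and \eqref{eq:plane} allows $K=C\sqrt\Lambda$. Using \eqref{eq:B}, the new norm $\tilde N$ satisfies
\[
N\le\tilde N\le C\Lambda^{D-3/2}N,\qquad
\|\Phi_\sigma\|_{\tilde N}\le1+\frac{\delta_\sigma^2}{\delta^2\Lambda}+\frac{2D^2\|\Phi_\sigma\|_N}{\Lambda}\le e^{2D^2\ell(\sigma)/\Lambda}.
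\]
The stopped records are the leaves of a finite tree. Give a node $w$ the value $e^{-2D^2\ell(w)/\Lambda}\tilde N(\alpha M_w)$, where $\ell(w)$ is the total cost of its blocks. By the last display, the values of the children of a node sum to at most its own value. Every leaf has $\ell(w)\le\Lambda$, and therefore
\[
2\,\TV=\sum_{w\text{ leaf}}|\alpha M_w\one|\le\sqrt D\sum_{w\text{ leaf}}\tilde N(\alpha M_w)\le\sqrt D\,e^{2D^2}\tilde N(\alpha)\le C\Lambda^{2d-3/2}h. \qed
\]

\subsection*{Proof of Theorem \ref{thm:upper} (CCD-Splice)}

If the constant in the theorem is large enough, then $b,m\ge1$, $I\le CLH/T$, $\beta\le CL$ and $m\ge cn/L$. Define $h$ by $h^2=3\beta/m$, so that $h^2\le CL^2/n$.

\paragraph{Step 1: the surviving models fit the splices.}
Condition on the past of a wave that starts with $\theta^*\in V$. The $m$ records, each consisting of features, blocks and outputs, are independent and identically distributed. Only the law of the outputs given the features and blocks depends on the model.

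A likelihood ratio against $\theta^*$ has mean at most one, so $\theta^*\notin V'$ has probability at most $|\Theta|e^{-\beta}$. Suppose the law of a record under $\theta$ is at Hellinger distance more than $h$ from its law under $\theta^*$. Markov's inequality for the square root of the likelihood ratio shows that $\theta\in V'$ has probability at most
\[
e^{\beta/2}(1-h^2/2)^m\le e^{-\beta}.
\]
There are at most $4R$ waves. So with probability at least $1-8R|\Theta|e^{-\beta}=1-\varepsilon$, every wave retains $\theta^*$ and retains only models within Hellinger distance $h$ of it. We work on this event.

\paragraph{Step 2: each survivor tracks the truth up to a stopping time.}
Consider the last wave of the run for $\pi$, so that $|V'|>|V|/2$. Write $P_\theta$ for $P_\theta^\pi$ on $I$ blocks of time, and put
\[
P_*=P_{\theta^*},\qquad \bar P=\frac1{|V|}\sum_{\theta\in V}P_\theta .
\]
Histories that are null for $\bar P$ are null for all models in $V$, and we ignore them. Let $\mathcal F_j$ be generated by $Z$ and the first $jb$ periods. Let $\sigma_{j+1}$ be the block defined by the history of those periods. Following $\pi$ is the same as serving $\sigma_1,\ldots,\sigma_I$ in turn, and $\sigma_{j+1}$ is $\mathcal F_j$-measurable. The design's block distribution for features $z$ is
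\[
\nu_z=\frac1I\sum_{j=1}^I\bar P(\sigma_j\in\cdot\mid Z=z).
\]

Fix $\theta\in V'$. Let $h_z$ be the Hellinger distance between the spliced records under $\theta$ and $\theta^*$ given $Z=z$. Then $\mathbb E h_Z^2\le h^2$. Apply Proposition~\ref{prop:key} for each $z$, on the support of $\nu_z$ and with the bound $h_z+h$, and call the resulting cost $\ell_{\theta,z}$. For $\Lambda\ge1$ to be chosen, let
\[
\zeta_\theta=\max\Big\{j\le I:\ \sum_{i\le j}\ell_{\theta,Z}(\sigma_i)\le\Lambda\Big\}.
\]
This is a stopping time, because each block is known before it is served. Averaging the conclusion of the proposition over $Z$ gives
\begin{equation}\label{eq:track}
|P_\theta(F)-P_*(F)|\le\gamma:=C\Lambda^{2d-3/2}h\qquad\text{for all }F\in\mathcal F_{\zeta_\theta}.
\end{equation}
By the formula for $\nu_z$, the total cost of the $I$ blocks has $\bar P$-mean at most $CI$. Hence
\begin{equation}\label{eq:cover}
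\bar P(\zeta_\theta<I)\le\eta:=CI/\Lambda .
\end{equation}

\paragraph{Step 3: stopping early is also unlikely under the truth.}
Let $\xi$ be the first $j$ at which either $\zeta_{\hat\theta}\le j$, or $\zeta_\theta\le j$ for at least half of the $\theta\in V'$. This is a stopping time with $\xi\le I$. Let $A=\{\xi<I\}$. By \eqref{eq:cover} and Markov's inequality, $\bar P(A)\le\eta+2\eta$.

On every history, more than half of the $\theta\in V'$ satisfy $\zeta_\theta\ge\xi$, by the minimality of $\xi$. Also $A\cap\{\xi\le\zeta_\theta\}\in\mathcal F_{\zeta_\theta}$. Using \eqref{eq:track} and then $|V'|>|V|/2$,
\[
P_*(A)\le\frac2{|V'|}\sum_{\theta\in V'}P_*(A,\ \xi\le\zeta_\theta)
\le\frac2{|V'|}\sum_{\theta\in V'}P_\theta(A)+2\gamma\le4\bar P(A)+2\gamma\le12\eta+2\gamma .
\]
For any event $F$, the event $F\cap\{\zeta_{\hat\theta}=I\}$ belongs to $\mathcal F_{\zeta_{\hat\theta}}$, and $\{\zeta_{\hat\theta}<I\}\subseteq A$. So $P_*(F)-P_{\hat\theta}(F)\le\gamma+P_*(A)$, which gives
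\[
\TV(P_{\hat\theta},P_*)\le12\eta+3\gamma .
\]
Choose $\Lambda=C_1I/\varepsilon$, with $C_1\ge1$ depending only on $d$, so that $12\eta\le\varepsilon/8$. Then
\[
\gamma^2\le C\Big(\frac{LH}{\varepsilon T}\Big)^{4d-3}\frac{L^2}{n},
\]
and the assumption on $n$ gives $3\gamma\le\varepsilon/8$. Each run therefore has total variation error at most $\varepsilon/4$.

\paragraph{Step 4: the effects.}
The estimates of $y^{CC}$, $y^{CT}$ and $y^{CDT}$ have error at most $\varepsilon/4$. Personalizing from a simulated donor defines a serving rule, because the donor is independent of the user's hidden state given $Z$ and the user's history. By the guarantee for the first run, replacing a real donor by a simulated one changes the law of the $CS$ cohort by at most $\varepsilon/4$ in total variation. The fourth run adds at most $\varepsilon/4$. Each of the four effects thus has error at most $3\varepsilon/4$. \qed

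\subsection*{Proof of Theorem \ref{thm:lower} (Lower Bound)}

The two system states are \emph{offer} and \emph{standard}. The action is a click or no click, and $Y_t$ indicates a click. In control the system always serves the standard state. Under treatment it serves the offer until the history shows a click on the offer, and the standard state afterwards.

Let $q=2d-1$, $\kappa=1/(4dH)$ and $0<\eta\le1$. For $j=0,\ldots,q$ put
\[
r_j=1-(1+j\eta)\kappa,\qquad \mu_j=2^{1-q}\binom qj ,
\]
so that $\kappa\le1-r_j\le1/(2H)$. Model $0$ has the $d$ even indices as its states and model $1$ has the $d$ odd indices. In each, the weights $\mu_j$ sum to one and form the initial law. A user in state $j$ who is served the offer ignores it and stays in state $j$ with probability $r_j$, and otherwise clicks. The standard state is always clicked. After any click, the state is redrawn from the initial law.

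For model $i\in\{0,1\}$, with sums over its states, let
\[
G_i(k)=\sum_j\mu_jr_j^k,\qquad F_i(k)=\sum_j\mu_j(1-r_j)r_j^k .
\]
In control $Y_H=1$. Under treatment $Y_H=0$ exactly when the first $H$ offers are ignored. So $\tau_H^{TOTAL}=-G_i(H)$. By the mean value theorem for finite differences, for every polynomial $\phi$ there is $x\in[r_q,r_0]$ with
\begin{equation}\label{eq:fd}
\sum_{j=0}^q(-1)^j\mu_j\phi(r_j)=2^{1-q}(\eta\kappa)^q\phi^{(q)}(x).
\end{equation}
Take $\phi(r)=r^H$. Since $H\ge q$ and $x^H\ge1/2$, the total effects in the two models differ by at least $c\eta^q$.

Consider any experiment. The response to the standard state is the same in both models. Suppose a user is served the offer after ignoring $k\le T-1$ offers since enrollment or the last click. Given all data so far, the click probability is
\[
\lambda_i=F_i(k)/G_i(k)\in[\kappa,1/(2H)],\qquad\text{with }G_i(k)\ge1/2 .
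\]
Apply \eqref{eq:fd} to $r^k$ and to $(1-r)r^k$. The $q$th derivative of the latter has absolute value at most $T^q/(2H)+qT^{q-1}$ on $[r_q,r_0]$. Thus
\[
|G_0(k)-G_1(k)|\le(\eta\kappa)^qT^q,\qquad |F_0(k)-F_1(k)|\le C(\eta\kappa)^qT^{q-1},
\]
and so
\[
|\lambda_0-\lambda_1|\le2|F_0(k)-F_1(k)|+2\lambda_1|G_0(k)-G_1(k)|\le C(\eta\kappa)^qT^{q-1}.
\]
The conditional Kullback--Leibler divergence of this action is at most
\[
\frac{(\lambda_0-\lambda_1)^2}{\lambda_1(1-\lambda_1)}\le C\eta^{2q}\kappa^{2q-1}T^{2q-2}.
\]
The experiment observes at most $nT$ actions, and its own decisions follow the same rule in both models. By the chain rule, the total divergence is at most $Cn\eta^{2q}(T/H)^{4d-3}$.

Choose $\eta^q=c\min\{1,(H/T)^{2d-3/2}n^{-1/2}\}$ with $c$ small enough that the divergence is at most $1/2$. By Pinsker's inequality the two laws of the data are within $1/2$ in total variation. Under one of the models, any estimator therefore errs by at least half the difference in effects with probability at least $1/4$.

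If $T\le2d-2$, both $r^k$ and $(1-r)r^k$ have degree less than $q$. Then \eqref{eq:fd} gives $\lambda_0=\lambda_1$, the data have the same law in both models, and we take $\eta=1$. \qed

\subsection*{Proof of Corollary \ref{cor:length}}

The example in Theorem~\ref{thm:lower} extends to larger $\mathcal S$ and $\mathcal X$, by letting extra system states act as the standard state and leaving extra actions unused. It rules out $T\le2d-2$ and $T\le Hn^{-1/(4d-3)}$ once $\varepsilon<\min\{c,1/4\}$. This proves the lower bound.

For the upper bound, let constants depend also on $|\mathcal S|$, $|\mathcal X|$ and $\varepsilon$. Let $\Theta$ contain the models whose probabilities are multiples of $1/k$, where $k=\lceil8d|\mathcal X|nH/\varepsilon\rceil$. Then $\log|\Theta|\le C\log(2nH)$. Every model has a neighbor in $\Theta$ whose initial law and transition laws are each within $\varepsilon/(8nH)$ of its own in total variation. Couple the two models step by step. Passing to the neighbor changes the law of any experiment of length $T\le H$ by at most $\varepsilon/4$. It changes each effect by at most $3\varepsilon/(4n)\le\varepsilon/2$.

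Now apply Theorem~\ref{thm:upper} to $\Theta$ with accuracy $\varepsilon/2$. Since $(4d-1)/(4d-3)\le3$, its conditions hold for $T=\lceil C\log^3(2nH)\max\{1,Hn^{-1/(4d-3)}\}\rceil$, provided that $T\le H$. If this $T$ exceeds $H$, run the four cohorts and their donors for $H$ periods and use sample means, which suffices when $n\ge C$. \qed

\subsection*{Proof of Theorem \ref{thm:waves} (Waves)}

Let $M=20nHJ$ and $p=4J/H\le1$. The system states are items $0,1,\ldots,M$ and a neutral item. A user can do nothing, search for an item, or buy, and $Y_t$ indicates a purchase. A model consists of distinct items $k_1,\ldots,k_J\in\{1,\ldots,M\}$ and a bit $v$, so $\log|\Theta|=O(J\log(2nH))$. Put $k_0=0$.

A user who is served $k_j$ with $j<J$ searches for $k_{j+1}$ with probability $p$. A user who is served $k_J$ buys if $v=1$. In all other cases the user does nothing. There is no hidden state, so $d=1$. In control the system serves the neutral item. Under treatment it serves the item most recently searched for, starting with item $0$.

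The time needed to make $J$ searches under treatment has mean $J/p=H/4$. By Markov's inequality it is less than $H$ with probability at least $3/4$. So the total effect is $0$ if $v=0$ and at least $3/4$ if $v=1$.

Draw $(k_1,\ldots,k_J)$ uniformly. Generate the searches using an independent coin with success probability $p$ for each user and period. Call $k_0$ \emph{known}. In case (a), call another item known once anyone has searched for it in an earlier period. In case (b), call it known to a user once it has been searched for in an earlier wave, or earlier by that user. Consider a modified experiment in which users never buy and ignore every item that is not known to them.

In the modified experiment, the items known when a system state is chosen form an initial segment $k_0,\ldots,k_j$. The information behind that choice depends only on this segment, the coins and the design's randomness. Given that information, the later items of the chain are uniform over the unused items. The chosen state is one of them with probability at most $J/M$. So an unknown item of the chain is ever served with probability at most $nTJ/M\le1/20$.

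In case (a), at most one new item becomes known per period, so $k_J$ is not known before period $J+1>T$. In case (b), let the $r$ waves have lengths $T_1,\ldots,T_r$. The number of new items found in wave $i$ is at most the largest number of successful coins of one of its users. For every integer $x\ge\max\{2eT_ip,\log_2(20n)\}$,
\[
\Pr\big(\mathrm{Bin}(T_i,p)\ge x\big)\le(eT_ip/x)^x\le2^{-x}\le\frac1{20n}.
\]
By a union bound over users, with probability at least $19/20$ the number of items found is less than
\[
2eTp+r\log_2(20n)\le\frac{8e}{50}J+\frac J2<J .
\]

In both cases, with probability at least $9/10$ the modified experiment serves neither $k_J$ nor any unknown item of the chain. On this event it coincides with the real experiment for both values of $v$. The laws of the data given $v=0$ and $v=1$, averaged over the chain, are therefore within $1/10$ in total variation. Under one of them, and hence under some model in $\Theta$, any estimator errs by at least $3/8$ with probability at least $9/20>2/5$. \qed

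\end{document}
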